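# MEAN-FIELD BACKWARD STOCHASTIC DIFFERENTIAL EQUATIONS: A SHORT PROOF OF THE CENTRAL LIMIT THEOREM

Claude

*Autonomous unpublished manuscript*

Buckdahn, Djehiche, Li and Peng approximated the solution $(X,Y,Z)$ of a decoupled mean-field forward–backward equation by the solution $(X^N,Y^N,Z^N)$ of an equation involving $N$ independent copies of itself. They proved that $\sqrt N(X^N-X,Y^N-Y,Z^N-Z)$ converges in law to the solution of a linear equation driven by a Gaussian field. We deduce this theorem from one contraction estimate, Taylor's formula and the central limit theorem in $\mathbb R^m$. The proof needs no tightness of random fields, Malliavin calculus or Skorohod representation. It also removes the assumption that the generator does not depend on the $Z$-component of the copies.

## 1. Introduction

Mean-field equations describe a typical member of a large population, in kinetic theory as well as in game theory (see Sznitman [13] and Lasry and Lions [9]). Mean-field versions of the backward stochastic differential equations (BSDEs) of Pardoux and Peng [12] were introduced by Buckdahn, Djehiche, Li and Peng [2] and by Buckdahn, Li and Peng [3]. The main result of [2], its Theorem 4.2, is a central limit theorem for an approximation of such an equation by independent copies.

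Most related work concerns a different approximation, by $N$ mutually interacting particles. Tanaka [14] obtained their fluctuations by linearizing a solution map; see also Coghi, Deuschel, Friz and Maurelli [4]. Jourdain and Tse [8] and Delarue, Lacker and Ramanan [5] use differential calculus on spaces of measures. Convergence rates for backward particles are given by Laurière and Tangpi [10] and by Gao, Hu and Wen [7]. For interacting SPDEs, Liu, Liu and Wang [11] prove a functional limit theorem for empirical fields and then linearize a fixed point equation. For the theorem of [2] itself we know of no proof other than the original one. The aim of this paper is to give a simpler one.

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, let $x_0\in\mathbb R^d$, and write $\lambda=(x,y,z)\in\mathbb R^d\times\mathbb R\times\mathbb R^d$. The triplet $\Lambda=(X,Y,Z)$ solves

$$
\begin{aligned}
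X_t&=x_0+\int_0^tE[b(x,X_s)]_{x=X_s}\,ds+\int_0^tE[\sigma(x,X_s)]_{x=X_s}\,dW_s,\\
Y_t&=E[\Phi(x,X_T)]_{x=X_T}+\int_t^TE[f(\lambda,\Lambda_s)]_{\lambda=\Lambda_s}\,ds-\int_t^TZ_s\,dW_s.
\end{aligned}\tag{1.1}
$$

Its approximation $\Lambda^N=(X^N,Y^N,Z^N)$ solves

$$
\begin{aligned}
X^N_t&=x_0+\int_0^t\frac1N\sum_{k=1}^Nb(X^N_s,\Theta^kX^N_s)\,ds+\int_0^t\frac1N\sum_{k=1}^N\sigma(X^N_s,\Theta^kX^N_s)\,dW_s,\\
Y^N_t&=\frac1N\sum_{k=1}^N\Phi(X^N_T,\Theta^kX^N_T)+\int_t^T\frac1N\sum_{k=1}^Nf(\Lambda^N_s,\Theta^k\Lambda^N_s)\,ds-\int_t^TZ^N_s\,dW_s.
\end{aligned}\tag{1.2}
$$

Here the shifts $\Theta^k$, recalled in Section 2, produce i.i.d. copies independent of $W$. Our only assumption is the following.

**(H)** *The functions $b:(\mathbb R^d)^2\to\mathbb R^d$, $\sigma:(\mathbb R^d)^2\to\mathbb R^{d\times d}$, $\Phi:(\mathbb R^d)^2\to\mathbb R$ and $f:(\mathbb R^{2d+1})^2\to\mathbb R$ are bounded and of class $C^1$, with bounded derivatives.*

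In [2] it is also assumed that $f(\lambda,\lambda')$ does not depend on $z'$. The proof there shows that the empirical fields built from the coefficients converge in law as continuous functions of $(t,\lambda)$. It uses a uniform bound on $Z^N$ obtained by Malliavin calculus, moment estimates of high order, Kolmogorov's tightness criterion and Morrey's inequality. The equations are then rebuilt on a Skorohod space, and the limit is taken first in the forward equation and then in the backward one.

We avoid these steps by evaluating the empirical field only along the limit process $\Lambda$. There it is a random element of a Hilbert space, with a covariance that does not depend on $N$. Finitely many of its coordinates $\beta^N_1,\dots,\beta^N_m$ therefore approximate it uniformly in $N$. For suitable functionals $u_j$ of $W$, we check that

$$
\Lambda+\frac1{\sqrt N}\sum_{j=1}^m\beta_j^Nu_j
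$$

almost solves (1.2). By stability it is close to $\Lambda^N$, and the classical central limit theorem applies to $(\beta^N_1,\dots,\beta^N_m)$.

The framework, the use of empirical fields and the linearization of the coefficients come from [2]. Comparison with independent copies of the limit is classical [13], and stability estimates are applied to approximate solutions in, for example, [5, 7]. The linearization is in the spirit of [14] and of the delta method [15, Section 3.9]. The truncation of coordinates is the usual route to the central limit theorem in Hilbert space [15, Section 1.8]. None of the results of these works is needed below.

Section 2 contains the notation and the stability estimate. Section 3 derives from it the well-posedness of (1.1) and (1.2) and the speed of convergence. The central limit theorem is stated and proved in Section 4.

## 2. Preliminaries

We use the probability space of [2]. Let $I$ be the set of finite words of positive integers, with the empty word denoted by $0$. On $\Omega=C_0([0,T];\mathbb R^d)^I$, let $P$ be the measure under which the coordinates $W^i$ are independent Brownian motions. Put

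$$
W=W^0,\qquad \mathcal G=\sigma\{W^i,\ i\neq0\},\qquad \Theta^k(\omega)=(\omega^{ki})_{i\in I},\quad k\ge1,
$$

where $ki$ is the word $i$ preceded by the letter $k$. We write $\Theta^kV=V\circ\Theta^k$. The maps $W,\Theta^1,\Theta^2,\dots$ are independent, and each $\Theta^k$ is $\mathcal G$-measurable and preserves $P$.

Let $\mathbf F^W$ be the completed filtration of $W$, and let $\mathbf F=(\mathcal F^W_t\vee\mathcal G)_{t\le T}$. The rest of this section uses only that $\mathcal G$ is independent of $W$, which gives $W$ the martingale representation property in $\mathbf F$. It therefore applies with any other $\sigma$-field independent of $W$, including the trivial one. We keep the same notation in those cases.

To treat the terminal condition together with the other coefficients, we give the time $T$ unit mass:

$$
\mu=dt+\delta_T\quad\text{on }[0,T],\qquad \|V\|^2=E\int|V_t|^2\,\mu(dt).
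$$

We use three spaces of progressively measurable processes with finite norm $\|\cdot\|$.

- $\mathcal L$ consists of the processes $U=(U^x,U^y,U^z)$ with values in $\mathbb R^d\times\mathbb R\times\mathbb R^d$.
- $\mathcal B\subset\mathcal L$ consists of those for which $U^x$ and $U^y$ are continuous, $U^z_T=0$ by convention, and
$$\|U\|_{\mathcal B}^2=E\Big[\sup_t|U^x_t|^2+\sup_t|U^y_t|^2+\int_0^T|U^z_t|^2dt\Big]<\infty .$$
- $\mathcal H$ is the Hilbert space of data $a=(a^b,a^\sigma,a^f)$ with values in $\mathbb R^d\times\mathbb R^{d\times d}\times\mathbb R$ and with $a_T^b=0$, $a^\sigma_T=0$.

For $a\in\mathcal H$ define $U=Sa$ by

$$
U^x_t=\int_0^ta^b_s\,ds+\int_0^ta^\sigma_s\,dW_s,\qquad
U^y_t=a^f_T+\int_t^Ta^f_s\,ds-\int_t^TU^z_s\,dW_s. \tag{2.1}
$$

By martingale representation and Doob's inequality, $S:\mathcal H\to\mathcal B$ is a well-defined bounded linear operator.

We call a map $F:\mathcal L\to\mathcal H$ *admissible*, with constant $K$, if for all $U',U''\in\mathcal L$ the differences $U=U'-U''$ and $h=F(U')-F(U'')$ satisfy, for a.e. $t<T$,

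$$
E\big[|h^b_t|^2+|h^\sigma_t|^2\big]\le KE|U^x_t|^2,\qquad E|h^f_T|^2\le KE|U^x_T|^2,\qquad E|h^f_t|^2\le KE|U_t|^2. \tag{2.2}
$$

This is the Lipschitz condition for a decoupled forward–backward system, required only in mean square. The next lemma is proved by the usual method of weighted norms (cf. El Karoui, Peng and Quenez [6]).

**LEMMA 2.1.** *Let $F$ be admissible with constant $K$, and let $\lambda_0\in\mathbb R^d\times\{0\}\times\{0\}$. The equation $U=\lambda_0+SF(U)$ has a unique solution $U\in\mathcal B$. Moreover, if $\widetilde U=\lambda_0+Sa$ with $a\in\mathcal H$, then*

$$
\|U-\widetilde U\|_{\mathcal B}\le C\,\|F(\widetilde U)-a\|, \tag{2.3}
$$

*where $C$ depends only on $K$ and $T$.*

PROOF. We show that $\Psi(a)=F(\lambda_0+Sa)$ is a contraction of $\mathcal H$ for an equivalent norm. For $\gamma>1$ put

$$
p(a)=E\int_0^Te^{-\gamma t}\big(|a_t^b|^2+|a_t^\sigma|^2\big)dt,\qquad q(a)=E|a^f_T|^2,\qquad r(a)=E\int_0^Te^{\gamma t}|a^f_t|^2dt .
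$$

Let $a=a'-a''$, $V=Sa$ and $h=\Psi(a')-\Psi(a'')$. With $c=2(1+T)$ we have

$$
E|V^x_t|^2\le c\,E\int_0^t\big(|a^b_s|^2+|a^\sigma_s|^2\big)ds,\qquad
E\int_0^Te^{\gamma t}\big(|V^y_t|^2+|V^z_t|^2\big)dt\le e^{\gamma T}q(a)+\frac{r(a)}{\gamma-1}.
$$

The second bound follows from Itô's formula for $e^{\gamma t}|V^y_t|^2$ and the inequality $2V^ya^f\le(\gamma-1)|V^y|^2+|a^f|^2/(\gamma-1)$. Inserting both bounds in (2.2) gives

$$
p(h)\le\frac{Kc}\gamma\,p(a),\qquad q(h)\le C_1p(a),\qquad r(h)\le C_1\big(p(a)+q(a)\big)+\frac K{\gamma-1}\,r(a)
$$

for some $C_1=C_1(K,T,\gamma)\ge1$. Choose $\gamma$ so that both fractions are at most $1/4$, and set $\delta=1/(8C_1)$. Then $n=p+\delta q+\delta^2r$ satisfies $n(h)\le n(a)/2$, and $\sqrt n$ is a norm equivalent to $\|\cdot\|$.

Hence $\Psi$ has a unique fixed point $a^*$, and $\|a^*-a\|\le C\|\Psi(a)-a\|$ for every $a\in\mathcal H$. Solutions and fixed points correspond through $U=\lambda_0+Sa^*$ and $a^*=F(U)$. Since $S$ is bounded, (2.3) follows. $\square$

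## 3. Mean-field BSDEs and their approximation

From now on (H) holds and $\lambda_0=(x_0,0,0)$. The letter $C$ denotes constants depending only on $T$, $d$ and the bounds in (H).

### 3.1. Existence and uniqueness

We collect the four coefficients in one function,

$$
g_t(\lambda,\lambda')=\big(b(x,x'),\sigma(x,x'),f(\lambda,\lambda')\big)\quad(t<T),\qquad g_T(\lambda,\lambda')=\big(0,0,\Phi(x,x')\big),
$$

and define maps from $\mathcal L$ to $\mathcal H$ by

$$
G(U)_t=E[g_t(\lambda,U_t)]_{\lambda=U_t},\qquad G_N(U)_t=\frac1N\sum_{k=1}^Ng_t(U_t,\Theta^kU_t).
$$

Equations (1.1) and (1.2) then read

$$
\Lambda=\lambda_0+SG(\Lambda),\qquad\Lambda^N=\lambda_0+SG_N(\Lambda^N). \tag{3.1}
$$

**PROPOSITION 3.1.** *The maps $G$ and $G_N$ are admissible, with a constant independent of $N$. Each equation in (3.1) has a unique solution in $\mathcal B$, and $\Lambda$ is $\mathbf F^W$-progressively measurable.*

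PROOF. The coefficients are Lipschitz, $b,\sigma,\Phi$ depend only on $(x,x')$, and each $\Theta^k$ preserves $P$. Thus (2.2) follows from Jensen's inequality, and Lemma 2.1 applies. The first equation can also be solved in the filtration $\mathbf F^W$, and by uniqueness the solution is the same. $\square$

We fix a version of $\Lambda$ that is a Borel function of $(t,W)$.

### 3.2. Speed of convergence

Consider the empirical field

$$
\xi^N_t(\lambda)=\frac1{\sqrt N}\sum_{k=1}^N\big(g_t(\lambda,\Theta^k\Lambda_t)-E[g_t(\lambda,\Lambda_t)]\big). \tag{3.2}
$$

It is built from copies of $\Lambda$, not of $\Lambda^N$. It is $\mathcal G$-measurable, has mean zero, and for every $N$ has the same bounded covariance function

$$
\Gamma(t,\lambda;t',\lambda')=\operatorname{Cov}\big(g_t(\lambda,\Lambda_t),\,g_{t'}(\lambda',\Lambda_{t'})\big).
$$

For a field $\zeta$ we write $\zeta(\Lambda)$ for the process $(\zeta_t(\Lambda_t))_{t\le T}$. By definition,

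$$
\sqrt N\big(G_N(\Lambda)-G(\Lambda)\big)=\xi^N(\Lambda). \tag{3.3}
$$

**PROPOSITION 3.2.** *For all $N\ge1$, $\|\Lambda^N-\Lambda\|_{\mathcal B}\le C/\sqrt N$.*

PROOF. Since $\xi^N$ is independent of $\Lambda$ and $\Gamma$ is bounded, $\|\xi^N(\Lambda)\|\le C$. Apply (2.3) with $F=G_N$ and $a=G(\Lambda)$, and use (3.3). $\square$

The central limit theorem comes from the same argument carried one order further.

## 4. The central limit theorem

### 4.1. Statement of the result

Let $\xi=\big(\xi^{(1)}_t(x),\xi^{(2)}_t(x),\xi^{(3)}(x),\xi^{(4)}_t(\lambda)\big)$ be a zero-mean Gaussian field, possibly defined on an extension of $\Omega$, with the same covariance function as

$$
\eta_t(\lambda)=\big(b(x,X_t),\ \sigma(x,X_t),\ \Phi(x,X_T),\ f(\lambda,\Lambda_t)\big).
$$

We take $\xi$ jointly measurable with respect to the Borel $\sigma$-field of the parameters and a $\sigma$-field $\overline{\mathcal G}$ independent of $W$. This covers the continuous field of [2]. Put $\overline{\mathbf F}=(\mathcal F^W_t\vee\overline{\mathcal G})_{t\le T}$.

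**THEOREM 4.1.** *Assume* (H). *The system*

$$
\begin{aligned}
\overline X_t={}&\int_0^t\Big(\xi^{(1)}_s(X_s)+E[\nabla_xb(x,X_s)]_{x=X_s}\overline X_s+E[\nabla_{x'}b(x,X_s)\overline X_s]_{x=X_s}\Big)ds\\
&+\int_0^t\Big(\xi^{(2)}_s(X_s)+E[\nabla_x\sigma(x,X_s)]_{x=X_s}\overline X_s+E[\nabla_{x'}\sigma(x,X_s)\overline X_s]_{x=X_s}\Big)dW_s,\\[4pt]
\overline Y_t={}&\xi^{(3)}(X_T)+E[\nabla_x\Phi(x,X_T)]_{x=X_T}\overline X_T+E[\nabla_{x'}\Phi(x,X_T)\overline X_T]_{x=X_T}\\
&+\int_t^T\Big(\xi^{(4)}_s(\Lambda_s)+E[\nabla_\lambda f(\lambda,\Lambda_s)]_{\lambda=\Lambda_s}\overline\Lambda_s+E[\nabla_{\lambda'}f(\lambda,\Lambda_s)\overline\Lambda_s]_{\lambda=\Lambda_s}\Big)ds-\int_t^T\overline Z_s\,dW_s
\end{aligned}\tag{4.1}
$$

*has a unique solution $\overline\Lambda=(\overline X,\overline Y,\overline Z)$ in the space $\mathcal B$ associated with $\overline{\mathbf F}$. As $N\to\infty$, the triplet $\sqrt N(X^N-X,Y^N-Y,Z^N-Z)$ converges in law to $\overline\Lambda$ on*

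$$
\mathbb X=C([0,T];\mathbb R^d)\times C([0,T];\mathbb R)\times L^2([0,T];\mathbb R^d).
$$

When $f$ does not depend on $z'$, this is Theorem 4.2 of [2].

**REMARK 4.1.** A field $\xi$ as above always exists. Let $(\phi_i)$ be an orthonormal basis of the zero-mean subspace of $L^2(\mathcal F^W_T)$, and let $(\gamma_i)$ be i.i.d. standard normal variables on an additional factor of the probability space. Take $\sum_i\gamma_iE[\eta_t(\lambda)\phi_i]$, setting a component equal to zero where its series diverges.

Continuity of $\xi$ plays no role in our proof. For completeness, we check that a continuous version exists when $f$ does not depend on $z'$. With the law of $\Lambda$ frozen, (1.1) is a classical Markovian system with Lipschitz coefficients. Hence $Y_t=v(t,X_t)$, with $v$ deterministic and Lipschitz in $x$ uniformly in $t$ (see [6, Section 4]). For $s<t$, conditional expectation being an orthogonal projection,

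$$
E\big|Y_t-E[Y_t|\mathcal F_s]\big|^2\le E|v(t,X_t)-v(t,X_s)|^2\le CE|X_t-X_s|^2\le C(t-s).
$$

Also $|Y_s-E[Y_t|\mathcal F_s]|\le C(t-s)$, since $f$ is bounded. It follows that $E|\eta_t(\lambda)-\eta_s(\lambda')|^2\le C(|t-s|+|\lambda-\lambda'|^2)$, so Kolmogorov's continuity criterion applies to the Gaussian field $\xi$.

### 4.2. Limit behavior of $\sqrt N(\Lambda^N-\Lambda)$

We arrange the components of $\xi$ like those of $g$:

$$
\xi_t(\lambda)=\big(\xi_t^{(1)}(x),\xi_t^{(2)}(x),\xi_t^{(4)}(\lambda)\big)\quad(t<T),\qquad\xi_T(\lambda)=\big(0,0,\xi^{(3)}(x)\big).
$$

This field has covariance $\Gamma$ and is independent of $\Lambda$, so $\|\xi(\Lambda)\|<\infty$. For $U\in\mathcal L$ put

$$
A_t=E[\nabla_\lambda g_t(\lambda,\Lambda_t)]_{\lambda=\Lambda_t},\qquad (BU)_t=E[\nabla_{\lambda'}g_t(\lambda,\Lambda_t)U_t]_{\lambda=\Lambda_t},\qquad DU=AU+BU .
$$

The maps $U\mapsto AU$ and $U\mapsto DU$ are admissible, because the derivatives are bounded and $b,\sigma,\Phi$ depend only on $(x,x')$. System (4.1) reads

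$$
\overline\Lambda=S\big(D\overline\Lambda+\xi(\Lambda)\big), \tag{4.2}
$$

and it has a unique solution by Lemma 2.1.

The convergence rests on two lemmas. The first linearizes $G_N$ at $\Lambda$.

**LEMMA 4.1.** *For $U\in\mathcal L$ let*

$$
R_N(U)=\sqrt N\big(G_N(\Lambda+U/\sqrt N)-G_N(\Lambda)\big)-DU .
$$

*If $U^N\in\mathcal L$ and the family $(|U^N|^2)_{N\ge1}$ is uniformly integrable for $\mu\otimes P$, then $\|R_N(U^N)\|\to0$.*

PROOF. By admissibility, the maps $R_N$ are Lipschitz for $\|\cdot\|$, uniformly in $N$. Since $\sup_N\|U^N\mathbf 1_{\{|U^N|>M\}}\|\to0$ as $M\to\infty$, we may assume that $|U^N|\le M$ for a fixed $M$.

Write $U=U^N$ and $V^k=(\Lambda,\Theta^k\Lambda)$, and let

$$
\rho_t(v,\delta)=\sup_{|v'-v|\le\delta}|\nabla g_t(v')-\nabla g_t(v)| .
$$

This function is bounded and tends to $0$ as $\delta\to0$, for every $(t,v)$. Taylor's formula gives

$$
R_N(U)=\Big(\frac1N\sum_{k=1}^N\nabla_\lambda g(V^k)-A\Big)U+\Big(\frac1N\sum_{k=1}^N\nabla_{\lambda'}g(V^k)\,\Theta^kU-BU\Big)+\frac1N\sum_{k=1}^Nr^k,
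$$

where $|r^k|\le2M\rho(V^k,2M/\sqrt N)$.

The process $\Lambda$ is a function of $W$, while the pairs $\Theta^k(\Lambda,U)$ are i.i.d. copies of $(\Lambda,U)$ independent of $W$. So, for fixed $t$ and conditionally on $W$, each of the first two sums has bounded i.i.d. terms. Their conditional means are $A_t$ and $(BU)_t$, respectively. We bound the outer factor $U$ by $M$ and compute the two conditional variances. As all the $V^k$ have the same law, we obtain

$$
\|R_N(U)\|\le\frac{CM}{\sqrt N}+2M\,\big\|\rho(V^1,2M/\sqrt N)\big\| .
$$

The right-hand side tends to $0$ by dominated convergence. $\square$

The second lemma reduces the fields to finitely many coordinates. Let $\mathcal H^W$ be the subspace of $\mathbf F^W$-progressively measurable elements of $\mathcal H$. It is a separable Hilbert space. We fix an orthonormal basis $(e_j)_{j\ge1}$ of it, consisting of Borel functions of $(t,W)$.

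**LEMMA 4.2.** *There are numbers $\varepsilon_m\to0$ and zero-mean, square integrable real random variables $\beta^N_j$ and $\beta_j$, measurable for $\mathcal G$ and $\overline{\mathcal G}$ respectively, with the following properties.*

(i) *For all $m$ and $N$,*
$$\Big\|\xi^N(\Lambda)-\sum_{j\le m}\beta_j^Ne_j\Big\|=\Big\|\xi(\Lambda)-\sum_{j\le m}\beta_je_j\Big\|=\varepsilon_m .$$

(ii) *We have $E|\beta^N_j|^4\le C$, and for every $m$ the vector $(\beta^N_j)_{j\le m}$ converges in law to $(\beta_j)_{j\le m}$.*

PROOF. Let $\zeta$ be $\xi$ or one of the $\xi^N$. For almost every realization of $\zeta$, the function $(t,w)\mapsto\zeta_t(\Lambda_t(w))$ of time and the Brownian path belongs to $\mathcal H^W$. Its coordinates are

$$
\beta_j(\zeta)=\iint\zeta_t(\Lambda_t(w))\cdot e_j(t,w)\,\mu(dt)\,P_W(dw),
$$

where $P_W$ is the law of $W$. We set $\beta^N_j=\beta_j(\xi^N)$ and $\beta_j=\beta_j(\xi)$.

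By Fubini's theorem these variables have mean zero, and $c_{ij}=E[\beta_i(\zeta)\beta_j(\zeta)]$ depends on $\zeta$ only through its covariance $\Gamma$. Thus $c_{ij}$ is the same for all our fields. Since $\zeta$ is independent of $W$, Parseval's identity gives

$$
\Big\|\zeta(\Lambda)-\sum_{j\le m}\beta_j(\zeta)e_j\Big\|^2=\sum_{j>m}c_{jj}=:\varepsilon_m^2,\qquad m\ge0 .
$$

For $m=0$ the left-hand side is finite, so $\varepsilon_m\to0$. This proves (i).

By (3.2), $(\beta^N_j)_{j\le m}$ is $N^{-1/2}$ times the $N$th partial sum of a fixed sequence of i.i.d. zero-mean vectors. These vectors have covariance $(c_{ij})$ and components bounded by $C$. This gives the bound on fourth moments. By the central limit theorem in $\mathbb R^m$, it also gives convergence to the zero-mean normal law with covariance $(c_{ij})$.

It remains to see that $(\beta_j)_{j\le m}$ is Gaussian. By Fubini's theorem, a variable in $L^2$ that is orthogonal to all components of all the $\xi_t(\lambda)$ is orthogonal to $\beta_j$. Hence the $\beta_j$ lie in the closed linear span of these components, which is a Gaussian space. $\square$

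By Lemma 2.1 in the filtration $\mathbf F^W$, for each $j$ there is an $\mathbf F^W$-progressively measurable $u_j\in\mathcal B$ such that

$$
u_j=S(Au_j+e_j). \tag{4.3}
$$

We put

$$
U^{N,m}=\sum_{j\le m}\beta^N_ju_j,\qquad\overline U^m=\sum_{j\le m}\beta_ju_j .
$$

These processes have finite $\mathcal B$-norm, since the coefficients are independent of the $u_j$.

**PROPOSITION 4.1.** *For every $m\ge1$,*

$$
\|\overline\Lambda-\overline U^m\|_{\mathcal B}\le C\varepsilon_m,\qquad\limsup_{N\to\infty}\big\|\sqrt N(\Lambda^N-\Lambda)-U^{N,m}\big\|_{\mathcal B}\le C\varepsilon_m,
$$

*where $C$ does not depend on $m$.*

PROOF. *Step 1.* Let $\beta$ be $\beta^N_j$ or $\beta_j$. It is independent of $W$ and has mean zero, so

$$
B(\beta u_j)=E[\beta]\,Bu_j=0 .
$$

It is also measurable at time $0$, so it can be moved inside the integrals in (2.1). Multiplying (4.3) by $\beta$ and summing over $j$, we get

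$$
U^{N,m}=S\Big(DU^{N,m}+\sum_{j\le m}\beta^N_je_j\Big),\qquad\overline U^m=S\Big(D\overline U^m+\sum_{j\le m}\beta_je_j\Big). \tag{4.4}
$$

Apply (2.3) to equation (4.2), with $\widetilde U=\overline U^m$. Together with Lemma 4.2(i), this gives the first estimate.

*Step 2.* Fix $m$ and let $\widetilde\Lambda=\Lambda+U^{N,m}/\sqrt N$. By (3.1) and (4.4), $\widetilde\Lambda=\lambda_0+Sa$, where

$$
a=G(\Lambda)+\frac1{\sqrt N}\Big(DU^{N,m}+\sum_{j\le m}\beta^N_je_j\Big).
$$

By (3.3) and the definition of $R_N$,

$$
\sqrt N\big(G_N(\widetilde\Lambda)-a\big)=\Big(\xi^N(\Lambda)-\sum_{j\le m}\beta_j^Ne_j\Big)+R_N(U^{N,m}).
$$

Hence (2.3) with $F=G_N$ and Lemma 4.2(i) yield

$$
\big\|\sqrt N(\Lambda^N-\Lambda)-U^{N,m}\big\|_{\mathcal B}=\sqrt N\,\|\Lambda^N-\widetilde\Lambda\|_{\mathcal B}\le C\varepsilon_m+C\|R_N(U^{N,m})\| .
$$

To apply Lemma 4.1, note that by independence

$$
\big\|\beta_j^Nu_j\mathbf 1_{\{|\beta^N_ju_j|>M^2\}}\big\|^2\le M^{-2}E|\beta^N_j|^4\,\|u_j\|^2+E|\beta^N_j|^2\,\big\|u_j\mathbf 1_{\{|u_j|>M\}}\big\|^2 .
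$$

By Lemma 4.2(ii), this tends to $0$ as $M\to\infty$, uniformly in $N$. Since $|U^{N,m}|^2\le m\sum_{j\le m}|\beta^N_ju_j|^2$, the family $(|U^{N,m}|^2)_{N\ge1}$ is uniformly integrable. Thus $\|R_N(U^{N,m})\|\to0$, which proves the second estimate. $\square$

PROOF OF THEOREM 4.1. Existence and uniqueness were established at (4.2). For the convergence we use the standard approximation argument (cf. [1, Theorem 3.2]).

Give $\mathbb X$ the Euclidean combination of the norms of its three factors, and let $\psi:\mathbb X\to\mathbb R$ be bounded and $1$-Lipschitz. The function

$$
\psi_m(\alpha)=E\Big[\psi\Big(\sum_{j\le m}\alpha_ju_j\Big)\Big],\qquad\alpha\in\mathbb R^m,
$$

is bounded and continuous. By independence and Lemma 4.2(ii),

$$
E\psi(U^{N,m})=E\psi_m(\beta_1^N,\dots,\beta_m^N)\longrightarrow E\psi_m(\beta_1,\dots,\beta_m)=E\psi(\overline U^m).
$$

Proposition 4.1 now gives

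$$
\limsup_{N\to\infty}\big|E\psi\big(\sqrt N(\Lambda^N-\Lambda)\big)-E\psi(\overline\Lambda)\big|\le2C\varepsilon_m .
$$

Letting $m\to\infty$ finishes the proof, since bounded Lipschitz functions determine convergence in law. $\square$

**REMARK 4.2.** Proposition 4.1 shows that $\overline\Lambda=\sum_{j\ge1}\beta_ju_j$ in $\mathcal B$. Since $B$ is continuous and vanishes on each term, $B\overline\Lambda=0$. The four terms of (4.1) that contain $\nabla_{x'}$ or $\nabla_{\lambda'}$ are therefore zero. The limit solves the ordinary linear forward–backward equation $\overline\Lambda=S(A\overline\Lambda+\xi(\Lambda))$.
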